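\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\alp}{\mathrm{alph}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\sw}{\sqsubseteq}
\newcommand{\lft}{\ell}
\newcommand{\rgt}{\mathsf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\KD}{\preceq_{\mathbf{KD}}}
\newcommand{\Si}{\mathbf{Si}}
\newcommand{\Req}{\mathrel{\mathcal{R}}}
\newcommand{\Leq}{\mathrel{\mathcal{L}}}

\title{Nesting Negations in FO$^2$ over Arbitrary Linear Orders:\\ Definability, Separation and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

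\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the quantifier alternation hierarchy of two-variable first-order logic on words whose positions form an arbitrary linear order. Henriksson and Kufleitner characterized its half-levels on words of length at most $\omega$. We characterize every half-level and every full level over any class of words closed under factors and concatenation, such as the well-ordered words, the countable words, or all words.

We then pass from definability to separation and covering. If languages over $A$ given by automata with $s$ and $t$ states are separable at level $m$, then quantifier depth $12m|A|st$ suffices, whatever the order types of their words. The factor $st$ is optimal. Consequently, membership, separation and covering are decidable at all levels for MSO-definable languages of countable words, and in particular for $\omega$-regular languages. They remain decidable when the successor relation is added.
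\end{abstract}

\section{Introduction}

Finite monoids are the classical tool for deciding what a logic can say about words. The model result is due to Sch\"utzenberger, McNaughton and Papert: the first-order definable languages are those with a finite aperiodic syntactic monoid~\cite{Sch,MP}. Th\'erien and Wilke proved the analogous theorem for the two-variable fragment $\FO^2$ and the variety $\mathbf{DA}$~\cite{TW}.

Counting quantifier blocks divides $\FO^2$ into half-levels $\Sigma^2_m$ and their Boolean closures, the full levels $\FO^2_m$. Over finite words this hierarchy is well understood. Weis and Immerman showed that it is strict~\cite{WI}. The full levels were characterized by Kufleitner and Weil~\cite{KW} and by Krebs and Straubing~\cite{KS}, and the half-levels by Fleischer, Kufleitner and Lauser~\cite{FKL}; for the successor relation see~\cite{KL}. The separation problem asks whether some definable language contains one given language and avoids another. This problem and its generalization, covering~\cite{PZcov}, were solved for the hierarchy by Henriksson and Kufleitner~\cite{HKcone} and, for the full levels, by Place~\cite{Pla}.

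Over words of length at most $\omega$, Henriksson and Kufleitner~\cite{HK} characterized $\Sigma^2_m$ by a variety $\Si_m$ of ordered monoids, together with a topological condition if $m\le 2$. They later gave efficient algorithms for Carton--Michel automata~\cite{HKpat}, where they also report a characterization of the full levels by Boussidan and Kufleitner. These results concern membership. Separation of $\omega$-regular languages is decidable for the levels $\Sigma_2$ and $\Sigma_3$ of unrestricted first-order logic~\cite{PPZ}, but we know of no such result for the two-variable hierarchy. For longer words less is known. Within the algebraic theory of countable words~\cite{CCP}, Manuel and Sreejith characterized $\FO^2$~\cite{MS}, and Adsul, Sarkar and Sreejith characterized the lowest full level~\cite{ASS}.

In this paper we treat all levels over all linear orders. Our first result is an explicit characterization. For $m\ge2$, a language is definable in $\Sigma^2_m$ if and only if its syntactic homomorphism is \emph{tame}, its syntactic monoid lies in $\Si_m$, and a certain quotient is \emph{open}. Tameness characterizes $\FO^2$. Openness plays the part of the alphabetic topology in~\cite{HK}. Over $\omega$-words the topological condition disappears from level three on, whereas over ordinals openness is needed at every level $m\ge2$.

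Our second result is a polynomial bound on the quantifier depth of separators, with a version for covers. It assumes only that the languages are finite-state with respect to binary concatenation; nothing is assumed about infinite products. The bound reduces covering to satisfiability. Covering is therefore decidable at every level for $\omega$-regular languages, for MSO-definable languages of countable words, and for first-order definable languages over the real line. Over countable words we extend this to the signature with successor.

Both results rest on one factorization, which reduces level $m$ to level $m-1$. Cutting a word where the subwords of its prefixes or suffixes change is a familiar technique~\cite{KW,FKL,HK,Pla}; here these changes may also happen at limits. For the characterization we combine the factorization with the preorder $\KD$ of~\cite{HK}. For the depth bound we pump it, controlling the effect by Simon's side distances~\cite{SV,FK}. Pumping was used to bound the depth of $\FO^2$-separators of finite words in~\cite{PRZ}.

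\section{Preliminaries}

Let $A$ be a nonempty finite alphabet. A \emph{word} is a linear order of any cardinality whose elements, the \emph{positions}, are labelled by letters. We identify isomorphic words. The product $uv$ is the ordered sum, and factors are intervals. A factorization has finitely many factors, which may be empty. We write $\alp(u)$ for the set of letters of $u$, and $u_{<x}$, $u_{\le x}$, $u_{\ge x}$, $u_{>x}$ for the prefixes and suffixes determined by a position $x$.

A nonempty word $u$ is \emph{left-recurrent} if every letter of $\alp(u)$ occurs strictly before every position. All its nonempty prefixes are then left-recurrent with the same alphabet. \emph{Right-recurrent} words are defined symmetrically, and a word is \emph{recurrent} if it is one or the other.

\subsection{Subwords}

We write $w\sw u$ if $w$ is a finite scattered subword of $u$. Let $\Sub_k(u)$ be the set of such $w$ with $|w|\le k$, and let $u\sim_k v$ if $\Sub_k(u)=\Sub_k(v)$. This is a congruence. For $R\ge1$, a nonempty word is \emph{$R$-rich} if all words of length $R$ over its alphabet are subwords of it. Equivalently, it is a product of $R$ words with the same nonempty alphabet, as one sees by factorizing a large finite subword greedily. Recurrent words are $R$-rich for all $R$.

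The \emph{side distances}, with values in $\mathbb N\cup\{\infty\}$, are
\[
\lft_a(p)=\min\{|w| : w\sw p,\ wa\not\sw p\},\qquad
\rgt_a(q)=\min\{|w| : w\sw q,\ aw\not\sw q\}.
\]
For $B\subseteq A$ let $\lft_B=\min_{a\in B}\lft_a$ and $\rgt_B=\min_{a\in B}\rgt_a$, where $\min\emptyset=\infty$. If $p$ is $R$-rich and $B\subseteq\alp(p)$, then $\lft_B(p)\ge R$. We say that $p'$ \emph{$k$-dominates} $p$ if $\lft_a(p')\ge\min(k,\lft_a(p))$ for all $a$. The next lemma extends known rules for finite words~\cite{SV}. We use mirror images of our statements without comment.

\begin{lemma}\label{lem:side}
Let $p,p',z$ be words and $C=\alp(z)$.
\begin{enumerate}[(a)]
\item If $a\notin C$, then $\lft_a(pz)=\min(\lft_a(p),\lft_C(p)+1)$.
\item If $a\in C$, then $\lft_a(pz)\ge\lft_C(p)+1$. Equality holds if $z=a$, and $\lft_a(pz)=\infty$ if $z$ is recurrent.
\item If $C\subseteq B$, then $\lft_B(pz)\ge\lft_B(p)$. If $C\subsetneq B$, then $\lft_B(pz)\le\lft_B(p)+1$.
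\item If $p'$ $k$-dominates $p$, then $p'z$ $k$-dominates $pz$.
\item We have $pz\sim_k p$ if and only if $\lft_C(p)\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(d) follow from the formula
\[
\lft_a(pz)=\min\{\lft_b(p)+|w| : w\sw z,\ wa\not\sw z,\ b\text{ is the first letter of }wa\}.
\]
To prove it, take $w,b$ as on the right, and $w_1\sw p$ with $w_1b\not\sw p$. Then $w_1w\sw pz$ and $w_1wa\not\sw pz$. Conversely, every $w_0\sw pz$ with $w_0a\not\sw pz$ has this form: let $w_1$ be its longest prefix with $w_1\sw p$. For (e), a shortest subword of $pz$ that is not a subword of $p$ has length $\lft_C(p)+1$.
\end{proof}

\begin{lemma}\label{lem:suffix}
If $B\neq\emptyset$ and $\lft_B(p)\ge R|A|$, then $p$ has an $R$-rich suffix whose alphabet contains $B$.
\end{lemma}

\begin{proof}
Let $C=B\cup\alp(p)$. We only assume $\lft_B(p)\ge R|C|$ and use induction on $|C|$. If all words in $C^R$ are subwords of $p$, we are done. Otherwise there are $w\sw p$ and $c\in C$ with $|w|<R$ and $wc\not\sw p$. Note that $c\notin B$. Let $p'$ be the suffix of all positions $x$ with $w\sw p_{<x}$. Then $w'\sw p'$ if and only if $ww'\sw p$. Hence $c\notin\alp(p')$ and $\lft_B(p')\ge\lft_B(p)-R$, so induction applies to $p'$.
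\end{proof}

A \emph{restriction} of a word $z$ is a set of its positions, viewed as a word. The next two lemmas deal with level one.

\begin{lemma}\label{lem:atoms}
Let $R\ge1$ and $k=(R+3)(2|A|+1)$. Every word $z$ has a factorization $z_1\cdots z_r$ in which each factor has one of the following properties:
\begin{enumerate}[(i)]
\item $z_i$ is a single position, which belongs to every restriction $u$ of $z$ with $u\sim_k z$;
\item $u\cap z_i$ is $R$-rich with alphabet $\alp(z_i)$, for every restriction $u$ of $z$ with $u\sim_k z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the factors of $z$ that are $(R+3)$-rich or single positions. Each lies in a maximal such factor: a rich factor can be extended as far as its alphabet permits, and any further extension enlarges the alphabet. Let $f$ be maximal, $B=\alp(f)$ and $z=pfq$. By maximality and Lemma~\ref{lem:suffix}, both $\lft_B(p)$ and $\rgt_B(q)$ are less than $(R+3)|A|$. Choose witnesses $w\sw p$, $w'\sw q$ and $b,b'\in B$ with $wb\not\sw p$ and $b'w'\not\sw q$.

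If $f$ is a single position, then $wbw'\in\Sub_k(z)$, and every occurrence of this word places the displayed $b$ at $f$. Thus $f$ belongs to $u$. If $f$ is rich, then $wbyb'w'\in\Sub_k(z)$ for all $y\in B^{R+1}$, and every occurrence places $byb'$ inside $f$. Thus $u\cap f$ is $(R+1)$-rich with alphabet $B$.

In either case $f$ is determined by $w,w',b,b'$ and $B$. So there are finitely many maximal factors, say $f_1,\dots,f_r$ from left to right. Put $z_1=f_1$ and $z_i=f_i\setminus f_{i-1}$. A nonempty overlap $f_{i-1}\cap f_i$ misses a letter of $f_i$, since otherwise $f_{i-1}\cup f_i$ would be rich. Removing the overlap therefore lowers the richness of $u\cap f_i$ by at most one.
\end{proof}

\begin{lemma}\label{lem:super}
If $u^0\sim_k\dots\sim_k u^h$, then all $u^j$ are restrictions of one word $z\sim_k u^0$.
\end{lemma}

\begin{proof}
For two finite words this is a lemma of Simon~\cite{Sim}. Iterating it gives the claim for any number of finite words. In general, consider the first-order theory of the words that embed every $u^j$ (with a constant for each position) and have no subword of length at most $k$ outside $\Sub_k(u^0)$. It is finitely satisfiable by the finite case, so it has a model.
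\end{proof}

\subsection{Languages and Recognition}

An \emph{ordered monoid} is a monoid with a partial order that is compatible with multiplication. In a finite monoid, $s^\pi$ is the idempotent power of $s$. Green's relations are denoted by $\mathcal R$, $\mathcal L$ and $\mathcal J$.

A \emph{language} is a class of words. A \emph{domain} is a language $\cW\supseteq A^*$ closed under factors and products. The finite, the countable, the well-ordered and the scattered words form domains, and so do all words. For $L\subseteq\cW$ let $u\le_L v$ if $puq\in L$ implies $pvq\in L$ for all $p,q\in\cW$. The quotient $M$ of $\cW$ by this preorder is the \emph{syntactic monoid} of $L$, and $\mu:\cW\to M$ is its \emph{syntactic homomorphism}. Homomorphisms only have to preserve finite products.

An \emph{automaton} consists of a finite state set $Q$, sets of initial and final states, and a relation $\xrightarrow{u}$ on $Q$ for every word $u$. We require that $\xrightarrow{\varepsilon}$ is the identity, and that $\alpha\xrightarrow{uv}\gamma$ holds if and only if $\alpha\xrightarrow{u}\beta\xrightarrow{v}\gamma$ for some $\beta$. The automaton accepts the words leading from an initial to a final state.

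\begin{example}\label{ex:aut}
A B\"uchi automaton becomes an automaton in this sense by adding one state. This is the only final state, and it is reached from $\alpha$ by the $\omega$-words accepted from $\alpha$.

Next, let $u\approx_q v$ if $u$ and $v$ satisfy the same MSO sentences of depth $q$. This equivalence is compatible with arbitrary ordered sums, and its index has a computable bound~\cite{She}. So the countable models of a sentence of depth $q$ are accepted by the automaton with transitions $[p]\xrightarrow{u}[pu]$ for countable $p,u$. To accept the models of order type $\mathbb R$ instead, record also the order type of the prefix, which must be $0$, $\mathbb R$ or $\mathbb R+1$.
\end{example}

\subsection{First Order Logic}

Formulae of $\FO^2$ use two variables, the order, equality and letter predicates. The fragment $\Sigma^2_0$ consists of the quantifier-free formulae. The fragment $\Sigma^2_m$ is the closure of the $\Sigma^2_{m-1}$-formulae and their negations under $\wedge$, $\vee$ and $\exists$. Its Boolean closure is $\FO^2_m$. A second index bounds the quantifier depth. Up to equivalence, $\Sigma^2_{m,n}$ and $\FO^2_{m,n}$ are finite, and finite lists of representatives can be computed.

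We write $u\le_{m,n}v$ if every $\Sigma^2_{m,n}$-sentence true in $u$ is true in $v$, and $u\equiv_{m,n}v$ if the converse holds as well. To treat both kinds of level together, we let $(\cF,\tle)$ stand for either $(\Sigma^2,\le)$ or $(\FO^2,\equiv)$. The $\cF_{m,n}$-definable languages are those that are upward closed under $\tle_{m,n}$.

The relation $u\le_{1,n}v$ implies $\Sub_n(u)\subseteq\Sub_n(v)$. Conversely, an existential sentence is witnessed by boundedly many positions. So for every $n$ there is $k$ such that $\Sub_k(u)\subseteq\Sub_k(v)$ implies $u\le_{1,n}v$.

\paragraph{Relativization.}
Let $\chi(x)\in\FO^2_{1,k}$ and $m\ge2$. Restricting all quantifiers of an $\cF_{m-1,n}$-sentence to $\chi$ gives an $\cF_{m,n+k}$-sentence. This follows by structural induction, since $\chi$ is equivalent to a $\Sigma^2_{2,k}$-formula.

\paragraph{Ehrenfeucht--Fra\"iss\'e games.}
We have $u\le_{m,n}v$ if and only if Duplicator wins the $n$-round game with two pebble pairs in which Spoiler starts on $u$ and switches words at most $m-1$ times, possibly before his first move; see~\cite{HK}. By playing factor by factor, one sees that $\tle_{m,n}$ is compatible with products. It is also preserved by substituting nonempty finite words for letters, since Duplicator can copy the offset inside the image of a letter.

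\paragraph{Separation and covering.}
Let $h\ge1$. A tuple $(L_0;L_1,\dots,L_h)$ is \emph{coverable} in a fragment if $L_0$ is contained in a finite union of definable languages, each of which is disjoint from at least one of $L_1,\dots,L_h$. Separation is the case $h=1$. Definability of $L$ relative to a class $D\supseteq L$ is separability of $L$ from $D\setminus L$. The upward closure of a word is the least $\cF_{m,n}$-language containing it. Hence
\begin{equation}\label{eq:cover}
\begin{gathered}
(L_0;L_1,\dots,L_h)\text{ is not coverable in }\cF_{m,n}\text{ if and only if}\\
\text{there are }u^j\in L_j\text{ with }u^0\tle_{m,n}u^j\text{ for all }j.
\end{gathered}
\end{equation}

\section{The Varieties $\Si_m$ and Tame Homomorphisms}

We recall a construction from~\cite{HK}. For elements $x,y$ of a finite ordered monoid $M$, let $x\KD y$ if for all $s,t\in M$:
\begin{enumerate}[(K1)]
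\item $s\Req syt$ implies $s\Req sxt$;
\item $syt\Leq t$ implies $sxt\Leq t$;
\item $s\Req sy$ and $yt\Leq t$ together imply $sxt\le syt$.
\end{enumerate}
It is shown there that $\KD$ is a preorder compatible with multiplication, so $M/{\KD}$ is an ordered monoid. Put $M_0=M$ and $M_{j+1}=M_j/{\KD}$. Then $M\in\Si_m$ means that $M_{m-1}$ satisfies $1\le z$ for all $z$. A homomorphism $\mu:\cW\to M$ induces homomorphisms $\mu_j:\cW\to M_j$.

For the full levels we forget the order at each step. Let $\mathbf F_1$ be the class of finite $\mathcal J$-trivial monoids. Let $M\in\mathbf F_{m+1}$ if $M/{\KD}$, computed with $M$ ordered by equality, lies in $\mathbf F_m$.

\begin{definition}
A homomorphism $\mu:\cW\to M$ is \emph{tame} if $M$ is finite and the following hold for all $u,v\in\cW$.
\begin{enumerate}[(T1)]
\item If $\alp(v)\subseteq\alp(u)$, then $\mu(u)^\pi\mu(v)\mu(u)^\pi=\mu(u)^\pi$.
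\item Let $\alp(u)=\alp(v)$. If both words are right-recurrent, then $\mu(uv)=\mu(u)$. If both are left-recurrent, then $\mu(uv)=\mu(v)$.
\end{enumerate}
It is \emph{open} if, whenever $\alp(v)\subseteq\alp(u)$, we have $\mu(u)\le\mu(uv)$ for right-recurrent $u$, and $\mu(u)\le\mu(vu)$ for left-recurrent $u$.
\end{definition}

Our two main results are the following.

\begin{theorem}\label{thm:char}
Let $\cW$ be a domain, and let $\mu:\cW\to M$ be the syntactic homomorphism of $L\subseteq\cW$. Relative to $\cW$, the language $L$ is definable
\begin{enumerate}[(i)]
\item in $\Sigma^2_1$ if and only if $\mu$ is tame and $M\in\Si_1$;
\item in $\Sigma^2_m$, for $m\ge2$, if and only if $\mu$ is tame, $M\in\Si_m$, and $\mu_{m-2}$ is open;
\item in $\FO^2_m$ if and only if $\mu$ is tame and $M\in\mathbf F_m$;
\item in $\FO^2$ if and only if $\mu$ is tame. In this case it is definable in $\FO^2_{|A|+1}$.
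\end{enumerate}
\end{theorem}

For $\cW=A^*$ there are no recurrent words, and (i) and (ii) become the theorem of~\cite{FKL} in the form given in~\cite{HK}. Likewise, (iii) shows that $\mathbf F_m$ is the variety found in~\cite{KW,KS}. Example~\ref{ex:open} shows that openness cannot be dropped for any $m\ge2$.

Classes such as $A^\omega$ or the words of order type $\mathbb Z$ or $\mathbb R$ are not domains. The second theorem applies to them as well.

\begin{theorem}\label{thm:depth}
Let $m\ge1$, and let $L_0,\dots,L_h$ be accepted by automata with $s_0,\dots,s_h$ states. If $(L_0;L_1,\dots,L_h)$ is coverable in $\Sigma^2_m$ or in $\FO^2_m$, then it is coverable in the same fragment with quantifier depth at most
\[
12\,m\,|A|\,s_0s_1\cdots s_h .
\]
\end{theorem}

For separation with fixed $m\ge2$ and fixed $|A|\ge2$, this is optimal up to a constant factor (Example~\ref{ex:lower}). The theorems are proved in Sections~\ref{sec:char} and~\ref{sec:cover}.

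\begin{corollary}\label{cor:dec}
Definability, separation and covering are decidable for $\Sigma^2_m$ and $\FO^2_m$, uniformly in $m$, and for $\FO^2$, on each of the following kinds of input:
\begin{enumerate}[(i)]
\item $\omega$-regular languages;
\item MSO-definable languages of countable words, where definability may be relative to any MSO-definable class of countable words;
\item first-order definable languages of words of order type $\mathbb R$.
\end{enumerate}
If a cover exists, then the least level admitting one, and a cover at that level, can be computed.
\end{corollary}

\begin{proof}
Example~\ref{ex:aut} and Theorem~\ref{thm:depth} give a computable depth $n$. List the sentences of $\cF_{m,n}$ and keep those whose language is disjoint from some $L_j$ with $j\ge1$. Then test whether their disjunction holds on all of $L_0$. All these tests are satisfiability questions. Satisfiability is decidable for MSO over countable words~\cite{Rab,She}, which includes (i), and for first-order logic with arbitrary unary predicates over $(\mathbb R,<)$~\cite{BG}. By Theorem~\ref{thm:char}(iv) for the domain of all words, $\FO^2$ has the same expressive power as $\FO^2_{|A|+1}$, so only finitely many levels need to be tried.
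\end{proof}

Let $\cF_m[+1]$ be the level $\cF_m$ over the signature extended by the successor relation and by predicates $\min$ and $\max$. These hold at the positions without an immediate predecessor and without an immediate successor, respectively. On words of length at most $\omega$ they have their usual meaning.

\begin{theorem}\label{thm:suc}
For MSO-definable languages of countable words, definability, separation and covering are decidable for $\Sigma^2_m[+1]$ and $\FO^2_m[+1]$, uniformly in $m$, and for $\FO^2[+1]$.
\end{theorem}

\section{Guarded Factorizations}

Fix a level $\cF_m$ with $m\ge2$. We call it \emph{exceptional} if it is $\Sigma^2_2$. This is the only case in which $\tle_{m-1,n}$ does not force equal alphabets.

\begin{definition}
A pair $(u,v)$ is \emph{left-recurrent} if $\alp(u)=\alp(v)$, the word $u$ is left-recurrent and, unless the level is exceptional, so is $v$. Right-recurrent pairs are defined symmetrically.

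Factorizations $u=u_1\cdots u_r$ and $v=v_1\cdots v_r$, with some indices designated as \emph{markers}, are \emph{$k$-guarded} if $u_i=v_i\in A$ for all markers, and all other indices satisfy $\alp(u_i)\subseteq\alp(v_i)$ and both of the following:
\begin{itemize}
\item $\lft_{\alp(v_i)}(u_1\cdots u_{i-1})\ge k$, or $(u_i,v_i)$ is left-recurrent;
\item $\rgt_{\alp(v_i)}(u_{i+1}\cdots u_r)\ge k$, or $(u_i,v_i)$ is right-recurrent.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:prefix}
Consider $k$-guarded factorizations. Let $u'_i=u_i$ for the markers. For the other indices let $u'_i$ be a word over $\alp(v_i)$, with $u'_i\sim_k u_i$ if $(u_i,v_i)$ is left- or right-recurrent. Then $u'_1\cdots u'_i\sim_k u_1\cdots u_i$ and $u'_i\cdots u'_r\sim_k u_i\cdots u_r$ for all $i$.
\end{lemma}

\begin{proof}
For the prefixes we use induction on $i$. Either $u'_i\sim_k u_i$, or by Lemma~\ref{lem:side}(e) neither $u_i$ nor $u'_i$ changes the $\sim_k$-class of the prefix. The suffixes are symmetric.
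\end{proof}

If $u_i\le_{1,k}v_i$ for all $i$, then the lemma applies to $u'_i=v_i$. We next show that guarded factorizations describe level $m$ in terms of level $m-1$.

\begin{lemma}\label{lem:split}
Let $k,n\ge1$ and $u\tle_{m,n+k+1}v$. Then $u$ and $v$ have $k$-guarded factorizations with $u_i\tle_{m-1,n}v_i$ for all $i$. The factorization of $u$ and the set of markers depend only on $u$ and $k$.
\end{lemma}

\begin{proof}
Put $K=k+1$ and note that $u\sim_K v$. The \emph{color} of a position $x$ of a word $w$ is
\[
\tau=(\tau^<,\tau^\le,\tau^\ge,\tau^>)=\bigl(\Sub_K(w_{<x}),\Sub_K(w_{\le x}),\Sub_K(w_{\ge x}),\Sub_K(w_{>x})\bigr).
\]
Each component is monotone in $x$. So the positions of color $\tau$ form a factor $w_\tau$, and two colors appear in the same order in all words containing both. Having color $\tau$ is expressible in $\FO^2_{1,K}$. By relativization, $u_\tau\tle_{m-1,n}v_\tau$ for all $\tau$. In particular $\alp(u_\tau)\subseteq\alp(v_\tau)$, with equality if the level is not exceptional. If $\tau_1,\dots,\tau_j$ are the colors of $u$, we obtain
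\[
u=u_{\tau_1}\cdots u_{\tau_j},\qquad v=z_0\,v_{\tau_1}\,z_1\cdots v_{\tau_j}\,z_j,
\]
where the $z_i$ are empty unless the level is exceptional. Call $\tau$ \emph{stable} if $\tau^<=\tau^\le$ and $\tau^\ge=\tau^>$. An unstable color occurs at most once in any word. If it occurs in $u$, then $u_\tau=v_\tau\in A$, and this pair will be a marker.

Fix $0\le i\le j$. Let $p$ be the prefix $u_{\tau_1}\cdots u_{\tau_i}$ of $u$, and let $p'$ be the prefix of $v$ preceding $z_i$. Then $p\sim_K p'$: either both are empty, or both have the subword set $\tau_i^\le$. For $i=j$, the relation $u\sim_K v$ gives $\lft_{\alp(z_j)}(p)\ge k$. For $i<j$ put $\tau=\tau_{i+1}$ and $B=\alp(u_\tau)$. Call the words in $\tau^<\setminus\Sub_K(p)$ \emph{new}.

\emph{Case 1: no new word has length at most $k$.} Then $v_{<y}\sim_k p'$ for all positions $y$ of $v_\tau$. Hence $\lft_{\alp(z_i)}(p)\ge k$. If $\tau$ is stable, then also $v_{\le y}\sim_k p'$, and hence $\lft_{\alp(v_\tau)}(p)\ge k$.

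\emph{Case 2: some new word $w$ has length at most $k$.} Then $u_\tau$ has no first position, so $\tau$ is stable. For each $c\in B$, the word $wc$ lies in $\tau^\le=\tau^<$ and is new. The last letter of any new word occurs in $u_\tau$ before every position of $u_\tau$. Therefore $u_\tau$ is left-recurrent, and all new words end in $B$. If $z_i$ is empty, the same argument shows that $v_\tau$ is left-recurrent.

Write $z_i=z'z''$, where $z'$ consists of the positions $y$ of $z_i$ with $v_{\le y}\sim_k p'$. Then $\lft_{\alp(z')}(p)\ge k$. Let $y$ be a position of $z''v_\tau$ with label $c$. The word $v_{\le y}$ has a new subword $w'$ of length at most $k$. One of $w'$ and $w'c$ is a new subword of $v_{\le y}$ ending in $c$, so $c\in B$. Thus $\alp(z''v_\tau)=B$.

We now distribute $z_i$. Let $z_i^+$ be the suffix $z''$ in Case~2, and let it be empty in Case~1 and for $i=j$. The mirror argument gives a prefix $z_i^-$, which we shorten if it overlaps $z_i^+$. Write $z_i=z_i^-z_i^\circ z_i^+$. Our factorizations consist alternately of the pairs
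\[
(\varepsilon,\;z_i^\circ)\qquad\text{and}\qquad(u_{\tau_{i+1}},\;z_i^+\,v_{\tau_{i+1}}\,z_{i+1}^-).
\]
For a pair of the first kind, both side distances are at least $k$ by construction. In a pair of the second kind, the added words do not enlarge the alphabet of $v_{\tau_{i+1}}$. They are empty unless the color is stable and the level is exceptional, and then adding them preserves $\le_{1,n}$. If the color is stable, then on each side Case~1 gives the bound on the side distance and Case~2 gives recurrence.
\end{proof}

\begin{lemma}\label{lem:glue}
For every $n$ there is $N\ge1$ with the following property. If $u$ and $v$ have $N$-guarded factorizations with $u_i\tle_{m-1,N}v_i$ for all $i$, then $u\tle_{m,n}v$. This remains true if markers are allowed to be arbitrary words $u_i=v_i$.
\end{lemma}

\begin{proof}
Choose $k\ge1$ such that $\sim_k$ implies $\equiv_{1,n}$, and let $N=\max(n,3k|A|)$. By Lemma~\ref{lem:prefix}, whose proof allows arbitrary markers, corresponding prefixes and corresponding suffixes of the factorizations are $\sim_k$-equivalent. Call positions $x$ of $u$ and $y$ of $v$ \emph{similar} if $u_{<x}\sim_k v_{<y}$ and $u_{>x}\sim_k v_{>y}$. Corresponding positions in markers are similar.

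Let $i$ be any other index. If the level is exceptional and $(u_i,v_i)$ is left- or right-recurrent, then $v_i$ is a product of three $k$-rich words with alphabet $\alp(u_i)$. Let $v_i^\circ$ be the middle one. In all other cases let $v_i^\circ=v_i$. We always have $u_i\tle_{m-1,n}v_i^\circ$.

Every position $x$ of $u_i$ is similar to every position $y$ of $v_i^\circ$. Indeed, if the left side distance is at least $N$, then
\[
u_{<x}\sim_k u_1\cdots u_{i-1}\sim_k v_1\cdots v_{i-1}\sim_k v_{<y}.
\]
If the pair is left-recurrent, then the part of $u_i$ before $x$ and the part of $v_i$ before $y$ are $k$-rich with the same alphabet, and again $u_{<x}\sim_k v_{<y}$. The right side is symmetric.

As long as Spoiler has switched at most $m-2$ times, Duplicator copies moves in markers and otherwise follows her strategies for the pairs $(u_i,v_i^\circ)$. At the exceptional level Spoiler stays on $u$ during this phase, so all his moves are covered. Corresponding pebbles always lie on similar positions.

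Consider the first move after switch number $m-1$. If a pebble pair stays on the board, say on $(x,y)$, then Duplicator continues by combining strategies for $u_{<x}\equiv_{1,n}v_{<y}$ and $u_{>x}\equiv_{1,n}v_{>y}$. Otherwise she uses $u\equiv_{1,n}v$. For $\cF=\FO^2$ the same strategy works when Spoiler starts on $v$.
\end{proof}

\section{Characterization of the Levels}\label{sec:char}

In this section we prove Theorem~\ref{thm:char}. Let $\mu:\cW\to M$ be a surjective homomorphism onto an ordered monoid. Call $\mu$ \emph{$\cF_m$-definable} if, for some $n$, the relation $u\tle_{m,n}v$ implies $\mu(u)\le\mu(v)$. Then $M$ is finite. For $\cF=\FO^2$, this notion does not depend on the order of $M$. Since $\tle_{m,n}$ is compatible with products, a language is $\cF_m$-definable relative to $\cW$ if and only if its syntactic homomorphism is $\cF_m$-definable.

\subsection{From Logic to Algebra}

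\begin{proposition}\label{prp:nec}
If $\mu$ is $\cF_m$-definable, then it is tame. If $\cF_m=\Sigma^2_2$, then it is also open. If $m\ge2$, then $\mu_1$ is $\cF_{m-1}$-definable.
\end{proposition}

\begin{proof}
We first prove two statements by induction on $m$, for all $n$ at once.
\begin{enumerate}[(1)]
\item There is $R$ such that $yzy'\equiv_{m,n}yy'$ whenever $y,y'$ are $R$-rich with the same alphabet and $\alp(z)\subseteq\alp(y)$.
\item If $u,v$ are right-recurrent with the same alphabet, then $u\equiv_{m,n}uv$.
\end{enumerate}
For $m=1$, compare subwords. For $m\ge2$, take $N$ from Lemma~\ref{lem:glue}. In (1), split off an $N$-rich prefix of $y$ and an $N$-rich suffix of $y'$, both with alphabet $\alp(y)$. Use them as markers, and apply induction to what lies between. In (2), write $u=yu'$ with $y$ an $N$-rich word with alphabet $\alp(u)$ and $u'$ nonempty. Use $y$ as a marker, and apply induction to the right-recurrent pair $(u',u'v)$.

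Statement (1), applied to high powers of $u$, gives (T1). Statement (2) and its mirror image give (T2). At the exceptional level, the pair $(u',u'v)$ is right-recurrent for every word $v$ over $\alp(u)$, and $u'\le_{1,N}u'v$. Hence $u\le_{2,n}uv$. Together with its mirror image, this gives openness.

Now let $m\ge2$. Let $n$ witness definability of $\mu$, take $N$ from Lemma~\ref{lem:glue}, and let $u\tle_{m-1,N}v$. Then $\alp(u)\subseteq\alp(v)$. We show $\mu(u)\KD\mu(v)$.

For (K1), let $t=\mu(w)$ and $s\Req s\mu(vw)$. Then $s=s\mu(y)$ for a word $y$ with prefix $vw$. By (T1),
\[
s\,\mu(uw)\,\mu(y)^\pi=s\,\mu(y)^\pi\mu(uw)\mu(y)^\pi=s,
\]
so $s\Req s\mu(u)t$. Property (K2) is symmetric. For (K3), choose words $y,y'$, both containing $v$, with $s=s\mu(y)$ and $t=\mu(y')t$. Lemma~\ref{lem:glue} gives $y^Nu\,y'^N\tle_{m,n}y^Nv\,y'^N$. Hence $s\mu(u)t\le s\mu(v)t$.
\end{proof}

\subsection{From Algebra to Logic}

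\begin{lemma}\label{lem:rich}
Let $\mu$ be tame and $y,z\in\cW$. If $y$ is $|M|$-rich and $\alp(z)\subseteq\alp(y)$, then $\mu(yzy)=\mu(y)$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, $y=y_1y_2y_3$ with $\alp(y_2)=\alp(y)$ and $\mu(y_1y_2)=\mu(y_1)$. Thus $\mu(y)=\mu(y_1)\mu(y_2)^\pi\mu(y_3)$, and the claim follows from (T1).
\end{proof}

\begin{lemma}\label{lem:one}
A tame homomorphism $\mu$ is $\Sigma^2_1$-definable if and only if $M\in\Si_1$. It is $\FO^2_1$-definable if and only if $M\in\mathbf F_1$.
\end{lemma}

\begin{proof}
For necessity, the relation $\varepsilon\le_{1,n}u$ gives $1\le z$. The relations $(uv)^ku\sim_k(uv)^k\sim_k v(uv)^k$ give the usual identities for $\mathcal J$-triviality.

Conversely, $M$ is $\mathcal J$-trivial in both cases. By Lemma~\ref{lem:rich}, all $|M|$-rich words with the same alphabet then have the same image. Given $u\in\cW$ and $R\ge|M|$, Lemma~\ref{lem:atoms} factorizes $u$ into letters and $R$-rich words. Replacing the latter by finite ones, we obtain a finite word $u^\flat\sim_R u$ with $\mu(u^\flat)=\mu(u)$. So it suffices to consider finite words.

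By Simon's theorem~\cite{Sim}, there is $k$ such that $\sim_k$-equivalent finite words have the same image in the $\mathcal J$-trivial monoid $M$. This settles $\FO^2_1$. Finally, a finite word $u$ has a subword $w$ with $|w|<|M|$ and $\mu(w)=\mu(u)$. If $M\in\Si_1$ and $u\le_{1,|M|}v$, then $w\sw v$, and hence $\mu(u)\le\mu(v)$.
\end{proof}

\begin{proposition}\label{prp:suf}
Let $\mu$ be tame.
\begin{enumerate}[(a)]
\item Let $m\ge2$ and let $\mu_1$ be $\cF_{m-1}$-definable. If $\cF_m=\Sigma^2_2$, assume also that $\mu$ is open. Then $\mu$ is $\cF_m$-definable.
\item The homomorphism $\mu$ is $\FO^2_{|A|+1}$-definable.
\end{enumerate}
\end{proposition}

\begin{proof}
In (b), put $\cF_m=\FO^2_{|A|+1}$. Let $k=|M||A|$, let $n\ge k$ be sufficiently large, and let $u,v\in\cW$ with $u\tle_{m,n+k+1}v$. Take the factorizations of Lemma~\ref{lem:split}. We replace $u_i$ by $v_i$ from right to left. It suffices to prove
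\[
s\,\mu(u_i)\,t\le s\,\mu(v_i)\,t,\qquad\text{where } s=\mu(u_1\cdots u_{i-1}),\quad t=\mu(v_{i+1}\cdots v_r).
\]
We may assume that $i$ is not a marker and that $B=\alp(v_i)$ is nonempty.

We claim that there is an $|M|$-rich word whose alphabet contains $B$ and whose image $e$ satisfies
\[
s\mu(u_i)=se\mu(u_i)\qquad\text{and}\qquad se\mu(v_i)\le s\mu(v_i).
\]
Such an image is idempotent by Lemma~\ref{lem:rich}. If $\lft_B(u_1\cdots u_{i-1})\ge k$, take the suffix given by Lemma~\ref{lem:suffix}; then $se=s$. Otherwise $(u_i,v_i)$ is left-recurrent, and we take $e=\mu(u_i)$. If the level is not exceptional, (T2) gives $e\mu(v_i)=\mu(v_i)$. If it is exceptional, then $v_i$ is $|M|$-rich because $u_i\le_{1,n}v_i$. Openness and Lemma~\ref{lem:rich} give $e\mu(v_i)\le\mu(v_iu_iv_i)=\mu(v_i)$. This proves the claim.

By Lemma~\ref{lem:prefix}, we have $v_{i+1}\cdots v_r\sim_k u_{i+1}\cdots u_r$. So the mirror argument yields an element $f$ on the right. It remains to show
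\begin{equation}\label{eq:ef}
e\,\mu(u_i)\,f\le e\,\mu(v_i)\,f .
\end{equation}
In (a), we have $\mu(u_i)\KD\mu(v_i)$ since $n$ is large. Lemma~\ref{lem:rich} gives $e\Req e\mu(v_i)$ and $\mu(v_i)f\Leq f$, so~\eqref{eq:ef} follows from (K3).

In (b), we use induction on the size of the alphabet, the empty alphabet being trivial. If $B\ne A$, then $u_i\equiv_{|A|,n}v_i$ implies $\mu(u_i)=\mu(v_i)$, by induction applied to the words of $\cW$ over $B$. If $B=A$, then Lemma~\ref{lem:rich} gives $exf=exfef=ef$ for all $x\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Tameness passes to quotients. By Propositions~\ref{prp:nec} and~\ref{prp:suf}(a), for $m\ge2$ the homomorphism $\mu$ is $\cF_m$-definable if and only if it is tame, $\mu_1$ is $\cF_{m-1}$-definable and, at the exceptional level, $\mu$ is open. Induction on $m$, starting from Lemma~\ref{lem:one}, gives (i)--(iii). For (iii), we order each monoid by equality before taking the next quotient. Part (iv) follows from Propositions~\ref{prp:nec} and~\ref{prp:suf}(b).
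\end{proof}

\begin{example}\label{ex:open}
Consider countable well-ordered words. Let $K_2$ consist of the words over $A_2=\{a\}$ without a last position. Let $A_{m+1}=A_m\cup\{b,c\}$ with new letters $b,c$. Let $K_{m+1}$ consist of the words which have a last $b$ and a first $c$, in this order, with a word of $K_m$ between them. By relativization, each $K_m$ is $\FO^2$-definable, so its syntactic homomorphism $\mu$ is tame.

The language $K_m$ is not $\Sigma^2_m$-definable. Indeed, $a^\omega\le_{2,n}a^\omega a$ for all $n$. If $y$ is a finite word with alphabet $A_m$, then Lemma~\ref{lem:glue} turns a counterexample $u\le_{m,N}v$ for $K_m$ into the counterexample $(yb)^Nu(cy)^N\le_{m+1,n}(yb)^Nv(cy)^N$ for $K_{m+1}$.

Nevertheless, its syntactic monoid lies in $\Si_m$. We claim that $\sigma^{-1}(K_m)$ is $\Sigma^2_m$-definable over finite words for every homomorphism $\sigma$ from a finitely generated free monoid. For $m=2$, one inspects the last letter with nonempty image. For $m+1$, one inspects the last letter whose image contains $b$, the first letter whose image contains $c$, and their relative order. This can be done in $\Sigma^2_2$. The factor between them must lie in a two-sided quotient of an inverse image of $K_m$, which is expressible in $\Sigma^2_{m+1}$ by induction and relativization. This proves the claim. If $\mu\circ\sigma$ is surjective, then $\sigma^{-1}(K_m)$ has the same syntactic monoid as $K_m$, and Theorem~\ref{thm:char} for finite words places it in $\Si_m$.
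\end{example}

\section{Decidability of Separation and Covering}\label{sec:cover}

\subsection{Pumping the Guards}

Consider a directed multigraph with $d$ vertices. Each edge $e$ carries a word $u_e$, its \emph{label}, and two sets $X_e,Y_e\subseteq A$, its left and right \emph{demands}. We assume that each demand either contains $\alp(u_e)$, or is empty and belongs to an edge whose label is a letter or a recurrent word. The label of a path is the product of the labels of its edges. A path $e_1\cdots e_r$ with edge labels $u_1,\dots,u_r$ is \emph{$(k,k')$-safe} if, for all $i$,
\[
\lft_{X_{e_i}}(u_1\cdots u_{i-1})\ge k\qquad\text{and}\qquad\rgt_{Y_{e_i}}(u_{i+1}\cdots u_r)\ge k'.
\]

\begin{lemma}\label{lem:pump}
Let $\kappa=9d|A|$. For every $N$, a $(\kappa,\kappa)$-safe path can be made $(N,N)$-safe by repeatedly duplicating closed subpaths.
\end{lemma}

\begin{proof}
By symmetry, it suffices to turn a $(k,k')$-safe path with $k\ge\kappa$ into a $(k+1,k')$-safe one. Put $p_i=u_1\cdots u_i$. A \emph{defect} is a pair $(j,a)$ with $a\in X_{e_{j+1}}$ and $\lft_a(p_j)=k$. We reduce the number of defects while keeping the path $(k,k')$-safe. Fix a defect $(j,a)$ with $j$ minimal.

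For $B\supseteq\alp(u_i)$, call $e_i$ \emph{left-critical} for $B$ if $u_i$ contains a letter $c$ with $\lft_c(p_{i-1})=\lft_B(p_{i-1})<k$. By safety $c\notin X_{e_i}$. Hence $X_{e_i}=\emptyset$, and $u_i$ is a letter or recurrent. \emph{Right-critical} edges are defined symmetrically, using $k'$.

\emph{Step 1: finding segments.} For $0\le i\le j$ let
\[
B_i=\{a\}\cup\alp(u_{i+1}\cdots u_j),\qquad\lambda_i=\lft_{B_i}(p_i).
\]
By Lemma~\ref{lem:side}(c), $0=\lambda_0\le\dots\le\lambda_j=k$. Suppose $\lambda_{i-1}<\lambda_i$, and let $c\in B_{i-1}$ attain $\lambda_{i-1}$. Then $c$ occurs in $u_i$, for otherwise $c\in B_i$ and $\lft_c(p_i)\le\lambda_{i-1}$. So $e_i$ is left-critical for $B_{i-1}$. By Lemma~\ref{lem:side}(a,b), every finite value $\lft_b(p_i)$ is at most $\lambda_{i-1}+1$. Hence $\lambda_i=\lambda_{i-1}+1$.

There are thus $k$ increases. The sets $B_i$ form a chain with at most $|A|$ members, so at least $9d\ge6d+3$ consecutive increases have the same set $B_{i-1}=B$. Cut the path just before the first, third, \dots, $(6d+3)$-th of these edges. We obtain consecutive segments $S_1,\dots,S_{3d+1}$, each starting with an edge that is left-critical for $B$. Across each segment $\lft_B$ grows by two, so its label has alphabet exactly $B$ by Lemma~\ref{lem:side}(c). All labels from $S_1$ up to $e_j$ are words over $B$, and $a\in B$.

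\emph{Step 2: choosing two closed subpaths.} Two of $S_1,\dots,S_{d+1}$ start at the same vertex. This gives a nonempty closed subpath $F$ made of consecutive segments among $S_1,\dots,S_d$. Let $q_0$ be the label of the part of the path after $S_{d+1}$. If $\rgt_B(q_0)\ge k'$, let $G$ be the empty path at the end of $S_{d+1}$.

Otherwise, every $S_i$ with $i\ge d+1$ contains an edge that is right-critical for $B$. To see this, let $q$ be the label after $S_i$, let $c\in B$ attain $\rgt_B(q)\le\rgt_B(q_0)<k'$, and take the last edge of $S_i$ containing $c$. Choose such an edge in each of $S_{d+1},S_{d+3},\dots,S_{3d+1}$. Two of these $d+1$ edges end at the same vertex. This gives a closed subpath $G$ which ends with a right-critical edge. It contains a whole segment, so its alphabet is $B$.

Write the path as $P_1FP_2GP_3$; the edge $e_{j+1}$ lies in $P_3$. Replace it by
\[
P_1\,F^t\,P_2\,G^t\,P_3,\qquad t=\max(k+1,k').
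\]

\emph{Step 3: left demands.} Each edge occurrence in the new path is a copy of one in the old path. Let $p'$ and $p$ be the labels preceding them. We claim that $p'$ $(k+1)$-dominates $p$, except possibly at the copies of the first edge of $F$, which has no left demand. This is clear in $P_1$.

Let $p_*$, $y$ and $z$ be the labels of $P_1$, of $F$ and of the first edge of $F$. Put $\lambda=\lft_B(p_*)=\lft_{\alp(z)}(p_*)$, and let $i\ge1$. For $b\notin B$,
\[
\lft_b(p_*y^iz)=\min(\lft_b(p_*),\lambda+1)=\lft_b(p_*z).
\]
For $b\in B$ we have $\lft_b(p_*y^iz)\ge\lambda+1\ge\lft_b(p_*z)$, unless $z$ is recurrent and contains $b$, in which case both distances are infinite. By Lemma~\ref{lem:side}(d), the claim holds in $F^t$.

For the edges after $F^t$, up to and including $e_{j+1}$, we have $p=p_*w$ and $p'=p_*w'$, where $\alp(w)=\alp(w')=B$ and $w'$ starts with $y^t$. So the distances agree outside $B$, and $\lft_B(p')\ge t\ge k+1$. For the later edges, apply Lemma~\ref{lem:side}(d) again.

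Thus the left demands are still met, and the defect $(j,a)$ has disappeared. No defect is created, because the duplicated edges had none by the minimality of $j$.

\emph{Step 4: right demands.} If $G$ is nonempty, then the mirror image of Step~3, with $G$ in place of $F$ and $k'$ in place of $k+1$, shows that the right demands are still met. Let $G$ be empty. Nothing changes to the right of $F^t$. For the edges of $F^t$ and the last edge of $P_1$, the old and new suffixes are $wq_0$ and $w'q_0$ with $\alp(w)=\alp(w')=B$. Their distances agree outside $B$, and $\rgt_B(w'q_0)\ge\rgt_B(q_0)\ge k'$. The mirror image of Lemma~\ref{lem:side}(d) covers the rest of $P_1$.
\end{proof}

\subsection{Bounding the Quantifier Depth}

A \emph{run} of an automaton is a triple $\alpha\xrightarrow{u}\gamma$. If $u=xyz$ and $\alpha\xrightarrow{x}\beta\xrightarrow{y}\beta\xrightarrow{z}\gamma$, then $xyyz$ also labels a run from $\alpha$ to $\gamma$. A word obtained by finitely many such steps, possibly none, is a \emph{pumping} of $u$. Pumping preserves the alphabet, left-recurrence and right-recurrence.

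\begin{proposition}\label{prp:pump}
For $0\le j\le h$, let $u^j$ label a run of an automaton with $s_j$ states. Put $d=s_0\cdots s_h$ and $n_m=12m|A|d$. If $u^0\tle_{m,n_m}u^j$ for all $j$, then for every $n$ there are pumpings $\hat u^j$ of $u^j$ with $\hat u^0\tle_{m,n}\hat u^j$ for all $j$.
\end{proposition}

\begin{proof}
We use induction on $m$.

\emph{The level $\Sigma^2_1$.} We keep $u^0$ and treat each $j\ge1$ separately. We may assume that $u^j$ is nonempty. Choose a finite subword $w\sim_{s_j}u^j$ of $u^j$. Cut $u^j$ between consecutive letters of $w$, and fix states of the run at the cuts. By always jumping to the last visit of the current state, we get $w=y_1c_1y_2\cdots c_{t-1}y_t$ with $t\le s_j$. Here the $c_i$ are letters, and each $y_i$ is read along a possibly empty loop. With $B_i=\alp(y_i)$, put
\[
D=B_1^*\{c_1,\varepsilon\}B_2^*\cdots\{c_{t-1},\varepsilon\}B_t^*.
\]
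The left quotients of $D$ lie in the descending chain formed by its $t$ tails $B_i^*\cdots B_t^*$ and $\emptyset$, and reading a letter never moves up this chain. By deleting the letters that do not change the quotient, we see that every word outside $D$ has a subword of length at most $t$ outside $D$. Since $\Sub_t(u^0)\subseteq\Sub_t(w)\subseteq D$, all subwords of $u^0$ lie in $D$. For any $k$, repeating each loop $k$ times therefore gives $\Sub_k(u^0)\subseteq\Sub_k(\hat u^j)$.

\emph{The level $\FO^2_1$.} Let $k=(d+3)(2|A|+1)\le n_1$. By Lemma~\ref{lem:super}, the $u^j$ are restrictions of one word $z\sim_k u^j$. Lemma~\ref{lem:atoms} with $R=d$ gives factorizations $u^j=u^j_1\cdots u^j_r$. For each $i$, the words $u^0_i,\dots,u^h_i$ are either the same letter, or they are all $d$-rich with the same alphabet $B_i$. In the second case each of them contains a loop with alphabet $B_i$. Repeating all these loops $k'$ times makes the words $\sim_{k'}$-equivalent, and $k'$ is arbitrary.

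\emph{The levels $m\ge2$.} Let $\kappa=9d|A|$, so that $n_m\ge n_{m-1}+\kappa+1$. Take $N$ from Lemma~\ref{lem:glue}. Lemma~\ref{lem:split} gives factorizations $u^j=u^j_1\cdots u^j_r$ with common markers and with $u^0_i\tle_{m-1,n_{m-1}}u^j_i$, such that those of $u^0$ and $u^j$ are $\kappa$-guarded for each $j\ge1$. Fix states of all runs at the cuts. This yields a path $e_1\cdots e_r$ whose vertices are among the $d$ tuples of states.

Markers get empty demands. For the other indices, let $X_{e_i}$ be the union of the sets $\alp(u^j_i)$ over all $j\ge1$ for which $(u^0_i,u^j_i)$ is not left-recurrent. Define $Y_{e_i}$ symmetrically. For these indices, induction provides pumpings $\hat u^j_i$ with $\hat u^0_i\tle_{m-1,N}\hat u^j_i$. For markers let $\hat u^j_i=u^j_i$. Label $e_i$ by $\hat u^0_i$.

Each demand of a non-marker either contains $\alp(\hat u^0_i)$, or it is empty and $\hat u^0_i$ is recurrent. By Lemma~\ref{lem:prefix} with $u'_i=\hat u^0_i$, the path is $(\kappa,\kappa)$-safe. Make it $(N,N)$-safe by Lemma~\ref{lem:pump}, and let $\hat u^j$ be the product of the words $\hat u^j_i$ along the new path. Duplicating a closed subpath pumps all runs at once, so $\hat u^j$ is a pumping of $u^j$. The resulting factorizations of $\hat u^0$ and $\hat u^j$ are $N$-guarded. Lemma~\ref{lem:glue} gives $\hat u^0\tle_{m,n}\hat u^j$.
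\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Suppose the tuple is not coverable in $\cF_{m,n_m}$. Take words $u^j\in L_j$ as in~\eqref{eq:cover}, and apply Proposition~\ref{prp:pump} to accepting runs. The pumpings lie in $L_j$. By~\eqref{eq:cover}, the tuple is not coverable in $\cF_{m,n}$ for any $n$.
\end{proof}

\begin{example}\label{ex:lower}
Consider the blocks $x=ab$ and $y=ba$. Let $L_0=\{(y^tx)^\omega\}$, and let $L_1$ consist of the words in $\{x,y\}^\omega$ with at most $s$ blocks $x$. These languages have B\"uchi automata with $O(t)$ and $O(s)$ states. They are separated by the $\Sigma^2_2$-property of having the prefix $(y^tx)^{s+1}$.

However, Duplicator survives $st$ rounds on $(y^tx)^\omega$ and $(y^tx)^sy^\omega$, with any number of switches. When $j$ rounds remain, she copies moves into the first $j$ blocks and moves onto the other pebble. She answers any other move to the left of the other pebble in block $j$, and all remaining moves far to the right. So every $\FO^2$-separator has depth greater than $st$.
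\end{example}

\subsection{Adding the Successor}

We reduce Theorem~\ref{thm:suc} to Corollary~\ref{cor:dec}. Transfer theorems of this kind are known for finite words and $\omega$-words~\cite{PZsuc}. Our construction for countable words uses the idea of Krieger's marker lemma~\cite{Kri}.

For $i\in\mathbb Z$, let $x+i$ be the position reached from $x$ by $|i|$ successor or predecessor steps, if it exists. The word $u^{[\rho]}$ has the same positions as $u$. It labels $x$ by its \emph{$\rho$-neighborhood}, which records for all $|i|\le\rho$ whether $x+i$ exists and which letter it carries.

\begin{lemma}\label{lem:window}
A language is $\cF_m[+1]$-definable if and only if it has the form $\{u : u^{[\rho]}\models\psi\}$ for some $\rho$ and some $\psi\in\cF_m$.
\end{lemma}

\begin{proof}
Having a given neighborhood is expressible in $\Sigma^2_1[+1]$. So is its negation, which is a disjunction over the other neighborhoods. Hence these tests can be substituted into $\psi$ without creating a quantifier block.

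Conversely, as in~\cite{EVW}, split each quantifier according to the relative position of $x$ and $y$, and use disjunctive normal forms to move subformulae without the quantified variable out of its scope. This preserves the level. Each quantifier then asserts a unary formula $\chi$ anywhere, at one of $x-1,x,x+1$, or at a non-adjacent position on a given side of $x$.

By induction we construct formulae $\chi^i(x)$ over neighborhoods, of the same level as $\chi$, saying that $x+i$ exists and satisfies $\chi$. Only the last kind of quantifier needs an argument. Existence of $x+i$ is a neighborhood test. So, up to symmetry, it suffices to express that $\chi$ holds somewhere after an existing position $x+i$. For $i\le0$ and for $i>0$, respectively, we use
\[
\bigvee_{i<j\le0}\chi^j(x)\ \vee\ \exists y>x\ \chi^0(y),
\qquad
\exists y>x\ \Bigl(\chi^i(y)\vee\bigvee_{0\le j<i}\bigl(\min(y)\wedge\chi^j(y)\bigr)\Bigr).\qedhere
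\]
\end{proof}

\begin{lemma}\label{lem:delay}
From $q$ and $A$ one can compute $\rho$ with the following property. For every $N\ge1$ there are a map $\theta$ on countable words and a substitution $\sigma$ of nonempty finite words for letters such that $\theta(u)\approx_q u$ and $\theta(u)^{[N]}=\sigma(u^{[\rho]})$ for all countable $u$.
\end{lemma}

\begin{proof}
Let $D$ bound the index of $\approx_q$. Put $P=D!$ and $E=PD$. Then $z^P\approx_q z^{2P}$ for all $z$. Distances are measured in successor steps. If $x-E$ and $x+E$ exist, the factor from $x-E$ to $x+E$ is the \emph{window} of $x$.

Go through the windows without a period at most $D$ in a fixed order. At each stage, mark all positions that have the current window and are not within distance $D$ of a position marked earlier. Two equal windows at distance $1\le\delta\le D$ have period $\delta$. So marked positions are more than $D$ apart. Call a position \emph{quiet} if it has a window and no marked position lies within distance $2E$. Its window then has a period at most $D$. We obtain $\theta(u)$ by two kinds of insertion.
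\begin{itemize}
\item For every word of length $D$, fix a factorization $y_1y_2y_3$ with $y_2\neq\varepsilon$ and $y_1y_2\approx_q y_1$. In the factor of length $D$ starting at a marked position, insert $y_2^N$ after $y_2$.
\item After a quiet position $x$, insert $z^{PN}$. Here $z$ is the factor ending at $x$ whose length is the least period of the window of $x$.
\end{itemize}

Let $J$ be a maximal sequence of quiet positions linked by the successor relation. By the theorem of Fine and Wilf, all their windows have the same least period $\delta$. Let $J^+$ be $J$, extended by the preceding $E$ positions if $J$ has a first position. The insertions preserve the period $\delta$ of $J^+$. If $J$ is infinite, the word on $J^+$ is unchanged up to isomorphism. If $J$ is finite, it has the form $z^Pz'$ with $|z|=\delta$, and it becomes $z^{P(1+N|J|)}z'\approx_q z^Pz'$.

Two different sequences $J$ at finite distance have a marked position between them. So the intervals $J^+$ and the factors of length $D$ at marked positions are pairwise disjoint. Each keeps its $\approx_q$-class. By compatibility with ordered sums, $\theta(u)\approx_q u$.

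The word inserted after $x$, if any, depends only on the $\rho_0$-neighborhood of $x$, for a computable $\rho_0$ independent of $N$. Every position with a window has an insertion within distance $3E$. So within $8E$ steps from any position, in either direction, we meet an insertion or a position without a further neighbor. Every insertion has length at least $N$. Hence, for $\rho=\rho_0+8E$, the $\rho$-neighborhood of $x$ in $u$ determines the $N$-neighborhoods in $\theta(u)$ of $x$ and of the positions inserted after it. This defines $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suc}]
Let $L_0,\dots,L_h$ be defined by MSO sentences of depth $q$, and take $\rho$ from Lemma~\ref{lem:delay}. The languages $L_j^{[\rho]}=\{u^{[\rho]} : u\in L_j\}$ are effectively MSO-definable. We claim that $(L_j)_j$ is coverable in $\cF_m[+1]$ if and only if $(L_j^{[\rho]})_j$ is coverable in $\cF_m$. Since $\rho$ does not depend on $m$, the theorem then follows from Corollary~\ref{cor:dec}.

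The implication from right to left is Lemma~\ref{lem:window}. Conversely, by the same lemma, $(L_j^{[N]})_j$ is coverable in $\cF_{m,n}$ for some $N$ and $n$. Suppose that $(L_j^{[\rho]})_j$ is not. By~\eqref{eq:cover}, there are $u^j\in L_j$ with $(u^0)^{[\rho]}\tle_{m,n}(u^j)^{[\rho]}$. Applying $\sigma$ gives $\theta(u^0)^{[N]}\tle_{m,n}\theta(u^j)^{[N]}$. Since $\theta(u^j)\in L_j$, this contradicts~\eqref{eq:cover}.
\end{proof}

\section{Conclusion}

Guarded factorizations describe each level of the $\FO^2$ alternation hierarchy in terms of the level below, over arbitrary linear orders. They show that the varieties $\Si_m$ govern the half-levels in this generality, once tameness and openness are added. They can also be pumped, which bounds the depth of separators and makes covering decidable wherever the necessary satisfiability tests are.

We have not determined the complexity of these decision problems over infinite words. Our lower bound matches the dependence of Theorem~\ref{thm:depth} on the two automata of a separation instance, but not its dependence on $m$ and $|A|$. For the signature with successor we obtain decidability only, and an explicit characterization in the style of Theorem~\ref{thm:char} would be of interest.

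\end{document}
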